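\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}

\title[The trichotomy in a scalar model of flat bands]{An elementary proof of the trichotomy\\ in a scalar model of flat bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dyatlov, Zeng and Zworski proved that the lowest bands of the scalar model of magic angles touch quadratically, form a double Dirac cone, or are flat, according to the type of a rank-2 holomorphic vector bundle over the torus. We give a short self-contained proof. Solving one scalar $\bar\partial$-equation completes a protected state to a frame in which the operator has constant coefficients, and the bundle and the bands are both read off in that frame. The argument needs only a smooth periodic potential with a threefold rotational symmetry.
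\end{abstract}

\maketitle

\section{Introduction}
\label{s:int}

The chiral model of twisted bilayer graphene has exactly flat Bloch bands at special angles of twisting -- see \cite{BM,TKV} for the physics and \cite{BEWZ} for a mathematical account. The same phenomenon occurs in the scalar model of Galkowski--Zworski \cite{GZ}, which is based on the operator $(2D_{\bar z})^2-\alpha^2V(z)$. Written as a system, that model is
\begin{equation}
\label{eq:defD}
D_{\rm S}(\alpha):=2D_{\bar z}+\alpha M,\qquad
M:=\begin{pmatrix}0&V(z)\\1&0\end{pmatrix},\qquad
2D_{\bar z}=\tfrac1i(\partial_{x_1}+i\partial_{x_2}),
\end{equation}
where $z=x_1+ix_2$ and $\alpha\in\CC$. We assume that $V\in C^\infty(\CC)$ and that
\begin{equation}
\label{eq:defV}
V(z+\gamma)=V(z),\quad \gamma\in\Lambda:=\mathbb Z\oplus\omega\mathbb Z,\qquad
V(\omega z)=\omega^2V(z),\qquad \omega:=e^{2\pi i/3}.
\end{equation}

The \emph{bands} $0\leq E_1(\alpha,k)\leq E_2(\alpha,k)\leq\cdots$, $k\in\CC$, are the singular values of $D_{\rm S}(\alpha)+k$ on $L^2(\TT;\CC^2)$, $\TT:=\CC/\Lambda$, with domain $H^1$. Together with $E_{-j}:=-E_j$, they are the eigenvalues of the Bloch Hamiltonian
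\[
\begin{pmatrix}0&D_{\rm S}(\alpha)+k\\(D_{\rm S}(\alpha)+k)^*&0\end{pmatrix}.
\]
We write $\mathscr E(\alpha)$ for the rank-2 holomorphic vector bundle over $\TT$ whose local holomorphic sections are the local solutions of $D_{\rm S}(\alpha)\bw=0$; its construction is recalled in \S\ref{s:bundle}. Our aim is a simple proof of the following result of Dyatlov--Zeng--Zworski \cite[Theorem 1]{DZZ}.

\begin{theo}
\label{t:1}
Assume \eqref{eq:defV}. There are disjoint sets $\mathcal A,\mathcal B\subset\CC$, without accumulation points in $\CC$, such that for every $\alpha\in\CC$:
\begin{enumerate}
\item[(i)] $\alpha\notin\mathcal A\cup\mathcal B$ $\iff$ $\mathscr E(\alpha)$ is indecomposable $\iff$ $E_{\pm1}(\alpha,k)\simeq\pm c|k|^2$;
\smallskip
\item[(ii)] $\alpha\in\mathcal B$ $\iff$ $\mathscr E(\alpha)$ is a sum of two trivial line bundles\\
$\iff$ $E_{\pm j}(\alpha,k)\simeq\pm c_j|k|$ for $j=1,2$, and $E_3(\alpha,k)>0$ for all $k$;
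\smallskip
\item[(iii)] $\alpha\in\mathcal A$ $\iff$ $\mathscr E(\alpha)\cong L\oplus L^*$ for a line bundle $L$ of some degree $m\geq1$\\
$\iff$ for some $m\geq 1$, $E_j(\alpha,k)\equiv0$ for $|j|\leq m$, and $E_{m+1}(\alpha,k)>0$ for all $k$.
\end{enumerate}
Here $c,c_j$ are positive constants, $\simeq$ means that the ratio of the two sides tends to $1$ as $k\to0$, and the two integers $m$ in {\rm(iii)} are equal.
\end{theo}

In \cite{DZZ} the potential is in addition real analytic and even, and satisfies $\overline{V(\bar z)}=V(z)$. We do not need these hypotheses. The quantisation rules which occupy the rest of that paper are a separate matter and are not discussed here.

\subsection{The method and earlier work}

The proof in \cite{DZZ} begins with spectral theory. Algebraic multiplicities are found by a continuity argument in $\alpha$, and the Jordan structure at $0$ by decomposing the spectral projection under a $\mathbb Z_6$ action. The bands are then obtained from Grushin problems, and the flat case from theta functions, the Riemann--Roch theorem and Serre duality. Li--Yang \cite{LY} also use spectral projections and Grushin problems to prove a trichotomy for twisted multilayer graphene.

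We replace these steps by one construction. Let $\bu\neq0$ be a periodic solution of $D_{\rm S}(\alpha)\bu=0$. We complete it to a frame $(\bu,\bv)$, defined away from the zeros of $\bu$, in which
\begin{equation}
\label{eq:normal0}
D_{\rm S}(\alpha)+k\quad\text{becomes}\quad
\begin{pmatrix}2D_{\bar z}+k&\kappa\\0&2D_{\bar z}+k\end{pmatrix},
\qquad\kappa\in\CC\ \text{ a constant.}
\end{equation}
If $\bu$ has no zeros, we are in case (i) when $\kappa\neq0$ and in case (ii) when $\kappa=0$. If $\bu$ has $m\geq1$ zeros, we are in case (iii). Inverting the matrix in \eqref{eq:normal0} also gives formulas for $c$ and $c_j$. The tools are Fourier series, the Cauchy kernel, elliptic regularity and the basic theory of compact operators.

Several ingredients come from earlier papers. The use of the Wronskian, and the idea of cancelling a zero of $\bu$ by a pole, are due to Tarnopolsky--Kruchkov--Vishwanath \cite{TKV}; we use the second in the Green function form of \cite[\S3.3]{DZZ}. The closest antecedent of our frame is the work of Popov--Milekhin \cite{PM}. For a flat band state with a simple zero, they construct a singular second solution by solving a $\bar\partial$-equation with a point mass at the zero, and we borrow that step. Becker--Embree--Wittsten--Zworski \cite[\S3]{BEWZ} invert the chiral operator using a frame of two protected states, and characterise magic parameters as reciprocals of eigenvalues of a compact operator. In case (i), a frame of the kind we use appears in \cite[\S3.6]{DZZ} as a consequence of the spectral analysis. Geometrically, \eqref{eq:normal0} is an explicit form of the extension argument of Atiyah \cite{At}, whose classification we do not use; see also Iugov--Nekrasov \cite{IN} for the relation between flat bands and the splitting $L\oplus L^*$.

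The contribution of this note is to construct the frame first, for all $\alpha$ and for zeros of any order, and to deduce the whole theorem from it.

\medskip\noindent{\sc Notation.} We write $D:=D_{\rm S}(\alpha)$ and $D_0:=2D_{\bar z}$. Kernels are taken on $\TT$, and their elements are smooth by ellipticity. The measure on $\TT$ is normalised to have mass one, and $(\cdot,\cdot)$, $\|\cdot\|$ refer to $L^2(\TT)$. The mean of a function or distribution $f$ is denoted by $[f]$, so that $[\delta_{z_0}]=1$.

\section{Basic properties of the scalar model}

\subsection{The free operator}

Put $e_k(z):=e^{i\operatorname{Re}(z\bar k)}$, so that $D_0(e_kf)=e_k(D_0+k)f$. The dual lattice $\Lambda^*$ consists of the $p$ for which $e_p$ is $\Lambda$-periodic, and these $e_p$ form an orthonormal basis of $L^2(\TT)$. Define a Fourier multiplier by
\[
R(k)e_p:=\begin{cases}(p+k)^{-1}e_p,&p+k\neq0,\\0,&p+k=0,\end{cases}\qquad p\in\Lambda^*.
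\]
It acts on smooth functions and on distributions, and it is compact on $L^2$. For $k\notin\Lambda^*$ it is the inverse of $D_0+k$, while
\begin{equation}
\label{eq:R0}
D_0R(0)f=R(0)D_0f=f-[f].
\end{equation}
Separating the mode $p=0$ gives
\begin{equation}
\label{eq:Rk}
R(k)^\ell f=k^{-\ell}[f]+\mathcal O(\|f\|)_{L^2},\qquad \ell=1,2,\quad 0<|k|\ll1.
\end{equation}

\subsection{Existence of protected states}

The rotational symmetry of $V$ is used only in the following lemma.

\begin{lemm}
\label{l:prot}
For every $\alpha\in\CC$, $\ker D\neq\{0\}$.
\end{lemm}

\begin{proof}
For $\ell\in\mathbb Z/3\mathbb Z$ let $L^2_\ell:=\{f\in L^2(\TT):f(\omega z)=\omega^\ell f(z)\}$. In terms of Fourier coefficients the condition reads $\hat f(\omega p)=\omega^\ell\hat f(p)$. Hence $R(0)$ maps $L^2_\ell$ to $L^2_{\ell-1}$, and the elements of $L_1^2$ and $L^2_2$ have mean zero.

By \eqref{eq:defV}, $M$ maps $X:=L^2_1\oplus L^2_0$ to $L^2_2\oplus L^2_1$. So $R(0)M$ is a compact operator on $X$, and \eqref{eq:R0} gives
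\[
D\bw=D_0\big(I+\alpha R(0)M\big)\bw,\qquad\bw\in X.
\]
By the Fredholm alternative, $I+\alpha R(0)M$ maps some nonzero $\bu\in X$ either to $0$ or to the constant vector $(0,1)^t\in X$. In both cases $D\bu=0$.
\end{proof}

\subsection{Local solutions and the vector bundle}
\label{s:bundle}

We first recall the standard construction of local frames of solutions. On a disc $U$ of radius $r$, consider the Cauchy transform
\[
Cf(z):=\frac{i}{2\pi}\int_U\frac{f(\zeta)}{z-\zeta}\,d\zeta_1d\zeta_2,\qquad \zeta=\zeta_1+i\zeta_2 .
\]
It satisfies $D_0C=I$ and has norm at most $2r$ on $L^\infty(U)$. For small $r$, the equation $F+\alpha C(MF)=I_{\CC^2}$ is therefore solved by a Neumann series, and $F=I_{\CC^2}+\mathcal O(r)_{L^\infty}$. The matrix $F$ satisfies $DF=0$, so it is smooth, and it is invertible at each point of $U$. Since
\begin{equation}
\label{eq:F}
D(F\mathbf h)=FD_0\mathbf h,
\end{equation}
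the local solutions of $D\bw=0$ are the functions $F\mathbf h$ with $\mathbf h$ holomorphic. In particular, two such frames differ by a holomorphic matrix. By definition, $\mathscr E(\alpha)$ is $\TT\times\CC^2$ with these frames as its holomorphic trivialisations.

The Wronskian $\ba\wedge\bb:=a_1b_2-a_2b_1$ has the following two properties, the first because $\operatorname{tr}M=0$:
\begin{gather}
\label{eq:W1}
D_0(\ba\wedge\bb)=(D\ba)\wedge\bb+\ba\wedge(D\bb),\\
\label{eq:W2}
\ba\wedge\bb=1\ \Longrightarrow\ \bw=(\bw\wedge\bb)\,\ba+(\ba\wedge\bw)\,\bb\quad\text{for all }\bw .
\end{gather}

\begin{lemm}
\label{l:loc}
Let $\bu\in\ker D\setminus\{0\}$ and $z_0\in\TT$. There are an integer $n=n(z_0)\geq0$ and smooth $\CC^2$-valued functions $\ba,\bb$ on a disc centred at $z_0$ such that, on that disc,
\begin{equation}
\label{eq:loc}
\bu=(z-z_0)^n\ba,\qquad D\ba=D\bb=0,\qquad\ba\wedge\bb=1.
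\end{equation}
\end{lemm}

\begin{proof}
The functions $F^{-1}\bu$ are holomorphic. By the identity theorem and the connectedness of $\TT$, none of them vanishes identically. Thus near $z_0$ we have $F^{-1}\bu=(z-z_0)^n\mathbf h$, with $\mathbf h$ holomorphic and $\mathbf h(z_0)\neq0$. Put $\ba:=F\mathbf h$. One of the columns of $F$ has a Wronskian with $\ba$ which is nonzero near $z_0$. That Wronskian is holomorphic by \eqref{eq:W1}, and dividing the column by it gives $\bb$.
\end{proof}

\section{Protected states and the structure of bands}

Fix $\alpha$ and, using Lemma \ref{l:prot}, any $\bu\in\ker D\setminus\{0\}$. By Lemma \ref{l:loc} its zeros are isolated, hence finite in number. We put
\[
Z:=\{z\in\TT:\bu(z)=0\},\qquad m:=\sum_{z_0\in Z}n(z_0).
\]

\subsection{Reduction to constant coefficients}

\begin{prop}
\label{p:frame}
There exist $\bv\in C^\infty(\TT\setminus Z;\CC^2)$ and $\kappa\in\CC$ such that
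\begin{equation}
\label{eq:frame}
\bu\wedge\bv=1,\qquad D\bv=\kappa\bu\qquad\text{on }\TT\setminus Z.
\end{equation}
If $Z\neq\emptyset$, they can be chosen so that $\kappa=0$ and $(z-z_0)^{n(z_0)}\bv$ extends smoothly across each $z_0\in Z$.
\end{prop}

\begin{proof}
Cover $\TT$ by finitely many discs from Lemma \ref{l:loc}, with distinct centres $z_j$ and data $n_j,\ba_j,\bb_j$. In each disc $\bu$ can vanish only at the centre, so a point of $Z$ lies in exactly one disc and is its centre. With a subordinate partition of unity $\{\chi_j\}$, put
\[
\bv_0:=\sum_j\chi_j\,(z-z_j)^{-n_j}\bb_j\in C^\infty(\TT\setminus Z;\CC^2).
\]
Then $\bu\wedge\bv_0=1$, so \eqref{eq:W1} gives $\bu\wedge D\bv_0=0$. By \eqref{eq:W2},
\[
D\bv_0=\beta\bu,\qquad\beta:=(D\bv_0)\wedge\bv_0.
\]
Near $z_j\in Z$ we have $\bv_0=(z-z_j)^{-n_j}\bb_j$, and hence $\beta=0$. Thus $\beta$ extends to a smooth function on $\TT$.

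For any $\varphi\in C^\infty(\TT\setminus Z)$, the function $\bv:=\bv_0-\varphi\bu$ satisfies
\[
\bu\wedge\bv=1,\qquad D\bv=(\beta-D_0\varphi)\bu\qquad\text{on }\TT\setminus Z.
\]
If $Z=\emptyset$, take $\varphi:=R(0)\beta$. Then \eqref{eq:R0} gives \eqref{eq:frame} with $\kappa=[\beta]$.

If $Z\neq\emptyset$, pick $z_*\in Z$ and, as in \cite{PM}, remove the mean of $\beta$ with a point mass:
\[
\varphi:=R(0)\big(\beta-[\beta]\delta_{z_*}\big),\qquad D_0\varphi=\beta-[\beta]\delta_{z_*}.
\]
By ellipticity $\varphi$ is smooth away from $z_*$, so \eqref{eq:frame} holds with $\kappa=0$. Since $D_0(z-z_*)^{-1}$ is a nonzero multiple of $\delta_{z_*}$, near $z_*$ the function $\varphi$ is a multiple of $(z-z_*)^{-1}$ plus a smooth function. As $n(z_*)\geq1$, \eqref{eq:loc} shows that $\varphi\bu$ extends smoothly to $\TT$. Hence $(z-z_j)^{n_j}\bv=\bb_j-(z-z_j)^{n_j}\varphi\bu$ is smooth near each $z_j\in Z$.
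\end{proof}

By \eqref{eq:W2} and \eqref{eq:frame}, on $\TT\setminus Z$ we have
\begin{equation}
\label{eq:normal}
\begin{gathered}
\bw=f\bu+g\bv,\qquad f=\bw\wedge\bv,\quad g=\bu\wedge\bw,\\
(D+k)\bw=\big((D_0+k)f+\kappa g\big)\bu+\big((D_0+k)g\big)\bv.
\end{gathered}
\end{equation}
This is the precise meaning of \eqref{eq:normal0}.

\subsection{Quadratic touching and Dirac points}

Suppose that $Z=\emptyset$, so that $\bv$ is smooth on $\TT$. Adding a constant multiple of $\bu$ to $\bv$ preserves \eqref{eq:frame}, and so we may assume that $(\bu,\bv)=0$.

\begin{prop}
\label{p:nozero}
Suppose that $Z=\emptyset$. Then $E_1(\alpha,k)>0$ for $k\notin\Lambda^*$, and $E_3(\alpha,k)>0$ for all $k$. Moreover:
\begin{enumerate}
\item[(a)] If $\kappa\neq0$, then $\ker D=\CC\bu$, the bundle $\mathscr E(\alpha)$ is indecomposable, and
\[
E_1(\alpha,k)=\frac{|k|^2}{|\kappa|\,\|\bu\|^2}+\mathcal O(|k|^3),\qquad k\to0.
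\]
\item[(b)] If $\kappa=0$, then $\ker D=\CC\bu\oplus\CC\bv$, the bundle $\mathscr E(\alpha)$ is a sum of two trivial line bundles, and
\[
E_j(\alpha,k)=\frac{|k|}{\|\bu\|\,\|\bv\|}+\mathcal O(|k|^2),\qquad j=1,2,\quad k\to0.
\]
\end{enumerate}
\end{prop}

\begin{proof}
1. For $k\notin\Lambda^*$, \eqref{eq:normal} shows that $D+k$ is invertible, with
\begin{equation}
\label{eq:inv}
(D+k)^{-1}\bw=\big(R(k)f-\kappa R(k)^2g\big)\bu+\big(R(k)g\big)\bv.
\end{equation}
The equation $D\bw=0$ reads $D_0g=0$, $D_0f=-\kappa g$. So $g$ is constant, $\kappa g=-[D_0f]=0$, and $f$ is constant. This gives $\ker D$ in both cases. For $k\in\Lambda^*$ we have $\ker(D+k)=e_{-k}\ker D$. Thus $\dim\ker(D+k)\leq2$, that is $E_3(\alpha,k)>0$, for all $k$.

\smallskip\noindent
2. We turn to the bands near $k=0$. Put $J\ba:=(-\bar a_2,\bar a_1)^t$. This map preserves norms and orthogonality, and $[\ba\wedge\bw]=(\bw,J\ba)$. Inserting \eqref{eq:Rk} in \eqref{eq:inv}, we get
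\[
\begin{gathered}
(D+k)^{-1}=-\kappa k^{-2}A+k^{-1}B+\mathcal O(1)_{L^2\to L^2},\\
A\bw:=(\bw,J\bu)\bu,\qquad B\bw:=(\bw,J\bu)\bv-(\bw,J\bv)\bu.
\end{gathered}
\]
The operator $A$ has norm $\|\bu\|^2$. Since $\bu\perp\bv$ and $J\bu\perp J\bv$, the operator $B$ has two nonzero singular values, both equal to $\|\bu\|\|\bv\|$. Now $1/E_j(\alpha,k)$ is the $j$th largest singular value of $(D+k)^{-1}$. By the min-max principle, a perturbation changes each singular value by at most its norm. Hence
\[
\begin{aligned}
\kappa\neq0:&\qquad 1/E_1(\alpha,k)=|\kappa|\,\|\bu\|^2\,|k|^{-2}+\mathcal O(|k|^{-1}),\\
\kappa=0:&\qquad 1/E_j(\alpha,k)=\|\bu\|\,\|\bv\|\,|k|^{-1}+\mathcal O(1),\quad j=1,2.
\end{aligned}
\]
Taking reciprocals gives the stated expansions.

\smallskip\noindent
3. If $\kappa=0$, then $\bu,\bv$ are pointwise independent holomorphic sections of $\mathscr E(\alpha)$, and they span two complementary trivial line bundles.

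Let $\kappa\neq0$ and suppose that $\mathscr E(\alpha)$ is a sum of two holomorphic line bundles. The projection $Q$ onto one of them along the other is holomorphic in the frames $F$, so it commutes with $D$ by \eqref{eq:F}. It therefore preserves $\ker D=\CC\bu$, and after replacing $Q$ by $I-Q$ if necessary, $Q\bu=0$. Then $DQ\bv=\kappa Q\bu=0$, so $Q\bv\in\CC\bu$ and $Q\bv=Q(Q\bv)=0$. Thus $Q=0$, which is impossible as $Q$ has rank one.
\end{proof}

\subsection{Flat bands}

\begin{prop}
\label{p:zero}
Suppose that $Z\neq\emptyset$. Then $\mathscr E(\alpha)\cong L\oplus L^*$ with $\deg L=m$, and $\dim\ker(D+k)=m$ for every $k\in\CC$.
\end{prop}

\begin{proof}
1. By Proposition \ref{p:frame}, $(\bu,\bv)$ is a holomorphic frame of $\mathscr E(\alpha)$ over $\TT\setminus Z$. Near $z_0\in Z$, with $n=n(z_0)$, the functions $(z-z_0)^{-n}\bu$ and $(z-z_0)^n\bv$ are smooth. By continuity they solve $D\bw=0$ and have Wronskian $1$, so they form a holomorphic frame there. The lines spanned by $\bu$ and $\bv$ thus extend to holomorphic line bundles $L$ and $L'$ with $\mathscr E(\alpha)=L\oplus L'$. The Wronskian is a nondegenerate holomorphic pairing between them, so $L'\cong L^*$. The section $\bu$ of $L$ has $m$ zeros counted with multiplicity, so $\deg L=m$.

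\smallskip\noindent
2. Let $\bw\in\ker(D+k)$. By \eqref{eq:W1}, $(D_0+k)(\bu\wedge\bw)=0$. So $e_k\,(\bu\wedge\bw)$ is a bounded entire function, and as it vanishes on $Z$, it is zero. By \eqref{eq:normal}, away from $Z$ we then have $\bw=f\bu$ with $e_kf$ holomorphic. Since $\bw$ is bounded, \eqref{eq:loc} shows that $e_kf$ has at worst a pole of order $n(z_0)$ at each $z_0\in Z$. Conversely, if $f\in C^\infty(\TT\setminus Z)$ has these two properties, then $f\bu$ extends to a smooth element of $\ker(D+k)$. We must therefore show that the space $Y$ of such $f$ has dimension $m$.

\smallskip\noindent
3. Consider the $m$-dimensional space of distributions
\[
\mathscr P:=\operatorname{span}\{\partial_z^\ell\delta_{z_0}:\ z_0\in Z,\ 0\leq\ell<n(z_0)\}.
\]
By the Leibniz rule, it is preserved by multiplication by smooth functions. So a distribution $f$ on $\TT$ satisfies $(D_0+k)f\in\mathscr P$ if and only if $e_kf$ is holomorphic away from $Z$ and, near each $z_0\in Z$,
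\[
e_kf=h+\sum_{0\leq \ell<n(z_0)}\lambda_\ell\,\partial_z^\ell(z-z_0)^{-1},\qquad h\text{ holomorphic},\quad\lambda_\ell\in\CC,
\]
with derivatives in the sense of distributions. Restricted to $z\neq z_0$, these sums give each principal part of order at most $n(z_0)$ exactly once. Hence restriction to $\TT\setminus Z$ is an isomorphism
\[
\{f\in\mathscr D'(\TT):(D_0+k)f\in\mathscr P\}\longrightarrow Y.
\]
If $k\notin\Lambda^*$, then $D_0+k$ is bijective on $\mathscr D'(\TT)$, and $\dim Y=\dim\mathscr P=m$. If $k\in\Lambda^*$, its kernel is $\CC e_{-k}$ and its range is the hyperplane $\{\psi:[e_k\psi]=0\}$. For $z_0\in Z$, that hyperplane does not contain $\delta_{z_0}\in\mathscr P$. Hence $\dim Y=1+(m-1)=m$.
\end{proof}

\subsection{The sets $\mathcal A$ and $\mathcal B$}

We define
\[
\mathcal A:=\{\alpha\in\CC:E_1(\alpha,k)=0\text{ for all }k\},\qquad
\mathcal B:=\{\alpha\notin\mathcal A:\dim\ker D_{\rm S}(\alpha)=2\}.
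\]

\begin{proof}[Proof of Theorem \ref{t:1}]
1. For each $\alpha$, one of Proposition \ref{p:nozero}(a), Proposition \ref{p:nozero}(b) and Proposition \ref{p:zero} applies. It gives all three statements in (i), (ii) or (iii), respectively. To obtain the equivalences it is then enough to see that corresponding statements in different cases exclude each other.

For the conditions on $\alpha$ this is the definition. For the bands it is clear from the behaviour of $E_1$ near $k=0$, and in (iii) the bands determine $m$. For the bundles, those in (ii) and (iii) are decomposable, and the one in (ii) has a nowhere vanishing holomorphic section. On the other hand, if $\deg L=m\geq1$, then $L^*$ has negative degree and so has no nonzero holomorphic sections. Every nonzero holomorphic section of $L\oplus L^*$ thus has exactly $m$ zeros. This separates (ii) from (iii) and shows that the bundle also determines $m$.

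\smallskip\noindent
2. It remains to prove discreteness. Fix $k_0\notin\Lambda^*$. If $\alpha\in\mathcal A$, then
\[
D+k_0=(D_0+k_0)\big(I+\alpha R(k_0)M\big)
\]
has a nontrivial kernel. So $\alpha\neq0$, and $-1/\alpha$ is an eigenvalue of $R(k_0)M$.

If $\alpha\in\mathcal B\setminus\{0\}$, the two-dimensional space $\ker D$ contains some $\bw\neq0$ with $[w_2]=0$. The second row of $D\bw=0$ is $\alpha w_1=-D_0w_2$, so $[w_1]=0$ as well. By \eqref{eq:R0},
\[
0=R(0)D\bw=\bw+\alpha R(0)M\bw,
\]
and $-1/\alpha$ is an eigenvalue of $R(0)M$.

The operators $R(k_0)M$ and $R(0)M$ are compact on $L^2(\TT;\CC^2)$ and do not depend on $\alpha$. Each has only finitely many eigenvalues outside any neighbourhood of $0$. Hence $\mathcal A\cup\mathcal B$ has only finitely many points in any bounded set.
\end{proof}

\noindent{\bf Remarks.} 1. The value $\alpha=0$ needs no separate treatment: $\ker D_{\rm S}(0)$ consists of the constant vectors, and $0\in\mathcal B$.

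\noindent
2. Proposition \ref{p:nozero}(b) shows that $c_1=c_2$, in agreement with \cite[\S3.2]{DZZ}. In case (i), that section records the bound $E_1=\mathcal O(|k|^2)$, and Proposition \ref{p:nozero}(a) supplies the positive leading coefficient.

\end{document}
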